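\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\newcommand{\sep}{\begin{center}$\ast$\end{center}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Paraproducts, Bloom BMO and the Concavity of the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p(\mu)\rightarrow L^p(\lambda)$ bound of Fragkiadaki and Holmes Fay for dyadic paraproducts with symbol in Bloom BMO. Sparse domination is replaced by one telescoping sum, built from square roots of averages. The only result of harmonic analysis that we quote is the dyadic maximal theorem.
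\end{abstract}
\maketitle

Let $\mu,\lambda$ be $A_p$ weights, $1<p<\infty$, and let $\nu:=\mu^{1/p}\lambda^{-1/p}$. Bloom \cite{Bloom} discovered that the weighted space $BMO(\nu)$ consists exactly of the symbols $b$ whose commutator with the Hilbert transform maps $L^p(\mu)$ to $L^p(\lambda)$. Dyadic paraproducts entered this subject through the treatment of Calder\'on--Zygmund operators in \cite{HLW}, and a quantitative commutator bound followed in \cite{LOR}. For the paraproducts themselves, Fragkiadaki and Holmes Fay \cite[Theorem 3.3]{FH} proved that
$$
\|T:L^p(\mu)\rightarrow L^p(\lambda)\|\leq C(n,p)\,\|b\|_{BMO^\cD(\nu)}\,[\mu]_{A_p}^{\frac{1}{p-1}}[\lambda]_{A_p},
\qquad T\in\{\Pi_b,\Pi_b^*,\Gamma_b\}.
$$
We reprove this in Theorem \ref{T:Main}, for all three operators, in every dimension and for all $1<p<\infty$.

The argument in \cite{FH} goes through pointwise sparse domination. It uses a decomposition of weighted BMO functions, the John--Nirenberg theorem, a weak $(1,1)$ bound for maximal truncations, and a recursion over stopping cubes. H\"anninen, Lorist and Sinko \cite[Theorem 3.6]{HLS} obtained a more general domination from coupled stopping conditions and Burkholder's weak $L^1$ inequality. If one only wants to dominate the bilinear form, orthogonality can replace the weak-type bounds; for arguments of this kind see \cite{LMOV}, \cite[Appendix B]{FH} and \cite[Section 4]{Chung}. One must still select stopping cubes, estimate the stopped functions, and iterate to form a sparse collection.

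None of these steps appears in our proof. We attach to each dyadic cube the number
$$
Y_Q:=\inf_{c\in\bR}\big(N_Q(b-c)\,N_Q(f)\,N_Q(g)\big)^{1/3},
\quad\text{where}\quad N_Q(\varphi):=\La\varphi_+\Ra_Q^{1/2}+\La\varphi_-\Ra_Q^{1/2}.
$$
By concavity, $Y_Q$ is at least the mean of $Y$ over the children of $Q$. The difference controls the term of $(Tf,g)$ that belongs to $Q$, and the resulting sum telescopes. This gives the unweighted inequality of Theorem \ref{T:Form}. The weights are handled separately, in Section \ref{S:Max}, by H\"older's and Jensen's inequalities and the maximal theorem.

Theorem \ref{T:Form} is the maximal function version of a sparse form bound (compare \cite{CDO}), so the contribution here is its proof. That proof is of Bellman function type, and has several precedents. Concavity of small powers of products of averages was used for one-weight estimates by Beznosova \cite{Bez} and by Nazarov and Volberg \cite{NV}. A Bellman function for unweighted paraproducts is given in \cite{KS}, and Bellman functions replace stopping times in the comparison of BMO norms in \cite{LSSVZ}. Carrying a running maximum as an extra variable is Burkholder's device \cite{Burk}. The step we have not seen elsewhere is the infimum over $c$: it preserves the gain from concavity, and lets us work directly with the $L^1$ oscillation of $b$.

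The pointwise domination theorem of \cite{FH} is not needed for any of this. Since it is of independent interest, we include a short proof of it in Appendix \ref{A:Dom}.

\section{Setup and Notations}

\subsection{Dyadic Grids.} Fix a dyadic grid $\cD$ on $\bR^n$, and let $\cD(Q)$ be the set of dyadic subcubes of $Q$. All cubes are dyadic, and all functions are real-valued and integrable on every cube; the complex case follows by taking real and imaginary parts. We write $\La f\Ra_Q$ for the Lebesgue average, $(f,g):=\int fg\,dx$, and $f_\pm:=\max(\pm f,0)$. When a cube $Q$ is given, $\avg_P$ is the arithmetic mean over its $2^n$ children $P$. For numbers $a_Q$ indexed by cubes we abbreviate
$$
\overline{a}_Q:=\avg_P a_P .
$$

\subsection{Haar Functions.} Each cube $Q$ carries $2^n-1$ cancellative Haar functions $h_Q^\epsilon$, and together these form an orthonormal system. Each $h_Q^\epsilon$ has mean zero, is constant on the children of $Q$, and has modulus $|Q|^{-1/2}\unit_Q$. Consequently
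\begin{equation}\label{E:Haar}
|(f,h_Q^\epsilon)|\leq|Q|^{1/2}\La|f|\Ra_Q
\quad\text{and}\quad
|(f,h_Q^\epsilon)|\leq|Q|^{1/2}d_Q(f),
\quad\text{where } d_Q(f):=\avg_P|\La f\Ra_P-\La f\Ra_Q|.
\end{equation}
For $\epsilon\neq\eta$, the function $h_Q^{\epsilon+\eta}:=|Q|^{1/2}h_Q^\epsilon h_Q^\eta$ is again a cancellative Haar function.

\subsection{$A_p$ weights.} For $1<p<\infty$ and a weight $w$, put $w':=w^{1-p'}$ and
$$
[w]_{A_p}:=\sup_{Q\in\cD}\La w\Ra_Q\La w'\Ra_Q^{p-1}.
$$
We write $w\in A_p^\cD$ if this is finite. Then $[w']_{A_{p'}}=[w]_{A_p}^{p'-1}$, and $L^{p'}(w')$ is the dual of $L^p(w)$ under the pairing $(\cdot,\cdot)$. We use the dyadic maximal theorem, that is, Doob's inequality \cite[Chapter 3]{HNVW}: for every weight $u$ and $1<q<\infty$,
\begin{equation}\label{E:Doob}
\|M_uf\|_{L^q(u)}\leq q'\|f\|_{L^q(u)},\quad\text{where } M_uf:=\sup_{Q\in\cD}\frac{\La|f|u\Ra_Q}{\La u\Ra_Q}\unit_Q .
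\end{equation}
For $u\equiv1$ we write $M$.

\subsection{Paraproducts and BMO} Let
$$
\osc_Q(b):=\big\La|b-\La b\Ra_Q|\big\Ra_Q,\qquad \|b\|_{BMO^\cD(w)}:=\sup_{Q\in\cD}\frac{\osc_Q(b)}{\La w\Ra_Q}.
$$
The paraproducts $T=\Pi_b$, $\Pi_b^*$, $\Gamma_b$ are the series $Tf=\sum_{Q\in\cD}T_Qf$ in which $T_Qf$ is, respectively,
$$
\sum_\epsilon(b,h_Q^\epsilon)\La f\Ra_Qh_Q^\epsilon,\qquad
\sum_\epsilon(b,h_Q^\epsilon)(f,h_Q^\epsilon)\frac{\unit_Q}{|Q|},\qquad
\sum_{\epsilon\neq\eta}(b,h_Q^\epsilon)(f,h_Q^\eta)\frac{h_Q^{\epsilon+\eta}}{|Q|^{1/2}}.
$$

\section{The Bloom Maximal Function}\label{S:Max}

The following estimate is the source of the dependence on the weights. Its proof adapts Lerner's proof \cite{Lerner} of Buckley's bound for $M$.

\begin{prop}\label{P:Max}
Let $\mu,\lambda\in A_p^\cD$, $1<p<\infty$, and $\nu:=\mu^{1/p}\lambda^{-1/p}$. Then
$$
\int_{\bR^n}\sup_{Q\in\cD}\La\nu\Ra_Q\La|f|\Ra_Q\La|g|\Ra_Q\unit_Q\,dx
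\leq(pp')^2\,[\mu]_{A_p}^{\frac1{p-1}}[\lambda]_{A_p}\,\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda')}.
$$
\end{prop}

\begin{proof}
Let $\cM_{\mu,p}f:=\sup_Q\La\mu\Ra_Q^{1/p}\La|f|\Ra_Q\unit_Q$ and $F:=M_{\mu'}(f/\mu')$, so that $\La|f|\Ra_Q\leq\La\mu'\Ra_Q\inf_QF$. The $A_p$ condition, followed by Jensen's inequality for a negative power, gives
$$
\La\mu\Ra_Q^{1/p}\La\mu'\Ra_Q\leq[\mu]_{A_p}^{\frac1{p-1}}\La\mu\Ra_Q^{-\frac1{p(p-1)}}
\leq[\mu]_{A_p}^{\frac1{p-1}}\big\La(\mu')^{1/p}\big\Ra_Q .
$$
Hence $\cM_{\mu,p}f\leq[\mu]_{A_p}^{1/(p-1)}M\big((\mu')^{1/p}F\big)$. Since $\|f/\mu'\|_{L^p(\mu')}=\|f\|_{L^p(\mu)}$, two applications of \eqref{E:Doob} yield
$$
\|\cM_{\mu,p}f\|_{L^p(dx)}\leq p'[\mu]_{A_p}^{\frac1{p-1}}\|F\|_{L^p(\mu')}\leq(p')^2[\mu]_{A_p}^{\frac1{p-1}}\|f\|_{L^p(\mu)}.
$$
With $(\lambda',p')$ in place of $(\mu,p)$, this reads $\|\cM_{\lambda',p'}g\|_{L^{p'}(dx)}\leq p^2[\lambda]_{A_p}\|g\|_{L^{p'}(\lambda')}$. Finally, H\"older's inequality gives $\La\nu\Ra_Q\leq\La\mu\Ra_Q^{1/p}\La\lambda'\Ra_Q^{1/p'}$. So the integrand is at most $\cM_{\mu,p}f\cdot\cM_{\lambda',p'}g$, and one more use of H\"older's inequality ends the proof.
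\end{proof}

\section{Paraproducts and Bloom BMO}

The central inequality involves no weights.

\begin{theorem}\label{T:Form}
For all functions $b,f,g$:
$$
\sum_{Q\in\cD}|Q|\,\La|f|\Ra_Q\,d_Q(b)\,d_Q(g)\leq384\int_{\bR^n}\sup_{Q\in\cD}\osc_Q(b)\La|f|\Ra_Q\La|g|\Ra_Q\unit_Q\,dx .
$$
\end{theorem}

Before proving it, we deduce the Bloom bound.

\begin{theorem}\label{T:Main}
Let $\mu,\lambda\in A_p^\cD$, $1<p<\infty$, $\nu:=\mu^{1/p}\lambda^{-1/p}$ and $b\in BMO^\cD(\nu)$. If $T$ is any of $\Pi_b$, $\Pi_b^*$, $\Gamma_b$, then
$$
\|T:L^p(\mu)\rightarrow L^p(\lambda)\|\leq384\cdot4^n(pp')^2\,\|b\|_{BMO^\cD(\nu)}\,[\mu]_{A_p}^{\frac1{p-1}}[\lambda]_{A_p}.
$$
\end{theorem}

\begin{proof}
Let $f\in L^p(\mu)$ and $g\in L^{p'}(\lambda')$. For $T=\Pi_b$ and $T=\Gamma_b$, \eqref{E:Haar} gives
$$
|(T_Qf,g)|\leq4^n|Q|\,\La|f|\Ra_Q\,d_Q(b)\,d_Q(g).
$$
For $T=\Pi_b^*$ the same holds with $f$ and $g$ exchanged on the right. The right side of Theorem \ref{T:Form} is symmetric in $f$ and $g$, and $\osc_Q(b)\leq\|b\|_{BMO^\cD(\nu)}\La\nu\Ra_Q$. So in all three cases Proposition \ref{P:Max} gives
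$$
\sum_{Q\in\cD}|(T_Qf,g)|\leq384\cdot4^n(pp')^2\,\|b\|_{BMO^\cD(\nu)}\,[\mu]_{A_p}^{\frac1{p-1}}[\lambda]_{A_p}\,\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda')}.
$$
By duality, the series $Tf$ converges weakly in $L^p(\lambda)$, in any order, and its sum obeys the stated bound.
\end{proof}

\sep

\subsection{Square Roots of Averages.} Recall that $N_Q(\varphi)=\La\varphi_+\Ra_Q^{1/2}+\La\varphi_-\Ra_Q^{1/2}$, so
\begin{equation}\label{E:size}
\La|\varphi|\Ra_Q\leq N_Q(\varphi)^2\leq2\La|\varphi|\Ra_Q .
\end{equation}

\begin{lemma}\label{L:root}
For every function $\varphi$ and cube $Q$, we have $\overline{N}_Q(\varphi)\leq N_Q(\varphi)$ and
$$
d_Q(\varphi)^2\leq16\,N_Q(\varphi)^3\big(N_Q(\varphi)-\overline{N}_Q(\varphi)\big).
$$
\end{lemma}

\begin{proof}
First let $\varphi\geq0$, and drop it from the notation. Then $\avg_PN_P^2=N_Q^2$. It follows that $\overline{N}_Q\leq N_Q$, and that
$$
\avg_P(N_P-N_Q)^2=2N_Q(N_Q-\overline{N}_Q),\qquad\avg_P(N_P+N_Q)^2\leq4N_Q^2 .
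$$
As $d_Q=\avg_P|N_P^2-N_Q^2|$, Cauchy--Schwarz gives $d_Q^2\leq8N_Q^3(N_Q-\overline{N}_Q)$. For general $\varphi$, apply this to $\varphi_+$ and $\varphi_-$, and use
$$
d_Q(\varphi)^2\leq2d_Q(\varphi_+)^2+2d_Q(\varphi_-)^2,\qquad N(\varphi)=N(\varphi_+)+N(\varphi_-).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{T:Form}.}

\begin{proof}
Let $Y_Q:=\inf_{c\in\bR}\big(N_Q(b-c)N_Q(f)N_Q(g)\big)^{1/3}$. Choosing $c=\La b\Ra_Q$ and using \eqref{E:size},
\begin{equation}\label{E:Ysize}
Y_Q^6\leq8\osc_Q(b)\La|f|\Ra_Q\La|g|\Ra_Q .
\end{equation}

\medskip
\noindent\textit{I. One cube.} We claim that $\overline{Y}_Q\leq Y_Q$ and
\begin{equation}\label{E:local}
\La|f|\Ra_Q\,d_Q(b)\,d_Q(g)\leq48\,Y_Q^5\,(Y_Q-\overline{Y}_Q).
\end{equation}
Fix $c\in\bR$. Let $\alpha,\beta,\gamma$ be the values of $N_Q$ at $b-c$, $f$, $g$, let $\overline\alpha,\overline\beta,\overline\gamma$ be the corresponding values of $\overline{N}_Q$, and put $y:=(\alpha\beta\gamma)^{1/3}$. The same constant $c$ competes in the infimum defining $Y_P$ for each child $P$, so H\"older's inequality gives $(\overline{Y}_Q)^3\leq\overline\alpha\,\overline\beta\,\overline\gamma$. Since $\overline\alpha\leq\alpha$, $\overline\beta\leq\beta$ and $\overline\gamma\leq\gamma$, the number $D:=y^3-(\overline{Y}_Q)^3$ satisfies
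$$
D\geq(\alpha-\overline\alpha)\beta\gamma\geq0\quad\text{and}\quad D\geq\alpha\beta(\gamma-\overline\gamma)\geq0 .
$$
In particular $\overline{Y}_Q\leq y$, and so $D\leq3y^2(y-\overline{Y}_Q)$. Now use $\La|f|\Ra_Q\leq\beta^2$, $d_Q(b)=d_Q(b-c)$ and Lemma \ref{L:root}:
\begin{align*}
\La|f|\Ra_Q\,d_Q(b)\,d_Q(g)
&\leq16\,\beta^2\sqrt{\alpha^3(\alpha-\overline\alpha)\cdot\gamma^3(\gamma-\overline\gamma)}\\
&=16\,y^3\sqrt{(\alpha-\overline\alpha)\beta\gamma\cdot\alpha\beta(\gamma-\overline\gamma)}
\;\leq\;16\,y^3D\;\leq\;48\,y^5(y-\overline{Y}_Q).
\end{align*}
Choosing $c$ so that $y$ tends to $Y_Q$ proves the claim.

\medskip
\noindent\textit{II. Telescoping.} Fix $Q_0\in\cD$, and for $Q\in\cD(Q_0)$ put
$$
m_Q:=\max_{Q\subset R\subset Q_0}Y_R,\qquad U_Q:=m_Q^5\,(m_Q-Y_Q),\qquad\text{so that } 0\leq U_Q\leq m_Q^6 .
$$
If $P$ is a child of $Q$, then $U_P\geq m_Q^5(m_Q-Y_P)$. Indeed, equality holds when $Y_P\leq m_Q$, and otherwise the right side is not positive. Averaging over $P$,
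$$
\overline{U}_Q-U_Q\geq m_Q^5\,(Y_Q-\overline{Y}_Q)\geq Y_Q^5\,(Y_Q-\overline{Y}_Q).
$$
Multiply by $|Q|$ and sum over generations $0,\dots,k-1$ of $\cD(Q_0)$. The left side telescopes to at most $\sum_P|P|\,U_P$, where $P$ runs over generation $k$, and $U_P\leq m_P^6\leq\sup_RY_R^6\unit_R$ on $P$. Letting $k\rightarrow\infty$,
$$
\sum_{Q\in\cD(Q_0)}|Q|\,Y_Q^5\,(Y_Q-\overline{Y}_Q)\leq\int_{Q_0}\sup_{R\in\cD}Y_R^6\unit_R\,dx .
$$
Given a finite family of cubes, add this inequality over its maximal elements $Q_0$, which are disjoint. By \eqref{E:local} and \eqref{E:Ysize}, the part of the sum in the theorem that comes from this family obeys the required bound, with constant $48\cdot8=384$. The family was arbitrary, so we are done.
\end{proof}

\begin{remark}
One can see in a simpler case how the infimum takes the place of the John--Nirenberg theorem. Let $B_Q:=\inf_cN_Q(b-c)$. Lemma \ref{L:root} gives $\overline{B}_Q\leq B_Q$ and $d_Q(b)^2\leq16B_Q^3(B_Q-\overline{B}_Q)$, while $B_Q^2\leq2\osc_Q(b)$. Summing,
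$$
\sum_{Q\in\cD(Q_0)}|Q|\,d_Q(b)^2\leq64\,|Q_0|\,\sup_Q\osc_Q(b)^2 .
$$
This is the Carleson condition for the Haar coefficients of $b$, obtained from $L^1$ oscillations alone.
\end{remark}

\appendix
\section{Pointwise Domination}\label{A:Dom}

A collection $\cS\subset\cD$ is $\Lambda$-Carleson if $\sum_{P\in\cS\cap\cD(Q)}|P|\leq\Lambda|Q|$ for all $Q\in\cD$. The theorem below bounds every partial sum of the restricted paraproduct $\sum_{P\subset Q_0}T_Pf$. Since $\osc_Q(b)\leq\|b\|_{BMO^\cD(w)}\La w\Ra_Q$ for any weight $w$, it contains \cite[Theorem 3.1]{FH}, with the same dependence on $\Lambda$. Here a collection of cubes has to be produced, so we do select stopping cubes. The scheme is Lacey's \cite{Lacey}, with oscillations retained as in \cite{HLS}. We use only the inequalities of Bessel and Chebyshev in place of the weak-type bounds for operators in those papers.

\begin{theorem}\label{T:Dom}
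Let $T$ be any of $\Pi_b$, $\Pi_b^*$, $\Gamma_b$, and let $\Lambda>1$, $Q_0\in\cD$ and $b,f\in L^1(Q_0)$. There is a $\Lambda$-Carleson collection $\cS\subset\cD(Q_0)$ such that, whenever $x\in R\in\cD(Q_0)$,
$$
\Big|\sum_{R\subsetneq P\subset Q_0}T_Pf(x)\Big|\leq18\cdot4^n\Big(\frac{\Lambda}{\Lambda-1}\Big)^2\sum_{Q\in\cS}\osc_Q(b)\La|f|\Ra_Q\unit_Q(x).
$$
\end{theorem}

\begin{proof}
\textit{I. Stopping cubes.} Fix $Q\subset Q_0$ and put
$$
K:=\frac{3\Lambda}{\Lambda-1},\qquad\alpha:=\osc_Q(b),\qquad\beta:=\La|f|\Ra_Q,\qquad H:=4^nK^2\alpha\beta .
$$
For $R\subset Q$, let $s_R$ be the constant value of $\sum_{R\subsetneq P\subset Q}T_Pf$ on $R$. If $H=0$, every $s_R$ vanishes and we select nothing. Otherwise, the stopping cubes of $Q$ are the maximal $R\subset Q$ for which
$$
\big\La|b-\La b\Ra_Q|\big\Ra_R>K\alpha\quad\text{or}\quad\La|f|\Ra_R>K\beta\quad\text{or}\quad|s_R|>H .
$$
The cube $Q$ is not one of them. Let $\cG$ consist of the subcubes of $Q$ that lie in no stopping cube. For $P\in\cG$ we have $|s_P|\leq H$, and $|T_Pf|\leq H$ by \eqref{E:Haar}. The parent of a stopping cube is in $\cG$, so
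\begin{equation}\label{E:2H}
|s_R|\leq2H\quad\text{if $R\in\cG$ or $R$ is a stopping cube.}
\end{equation}

\medskip
\noindent\textit{II. Their measure.} The stopping cubes of each of the first two kinds have total measure at most $|Q|/K$. For the third kind, let $\varphi$ be $b-\La b\Ra_Q$ or $f$, restricted to $Q$, and replace it by its average on every stopping cube. This changes no Haar coefficient indexed by $\cG$, and does not increase the $L^1$ norm. The new function is bounded a.e.\ by $2^nK\La|\varphi|\Ra_Q$: on a stopping cube by comparison with the parent, and elsewhere by Lebesgue differentiation. By Bessel's inequality,
$$
\sum_{P\in\cG}\sum_\epsilon(\varphi,h_P^\epsilon)^2\leq2^nK\La|\varphi|\Ra_Q^2\,|Q| .
$$
The function $s:=\sum_{P\in\cG}T_Pf$ equals $s_R$ on each stopping cube $R$. For $T=\Pi_b$, orthogonality gives
$$
\|s\|_2^2\leq(K\beta)^2\cdot2^nK\alpha^2|Q|\leq H^2|Q|/K .
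$$
For $T=\Pi_b^*$ and $T=\Gamma_b$, Cauchy--Schwarz gives
$$
\|s\|_1\leq\sum_{P\in\cG}\sum_{\epsilon,\eta}|(b,h_P^\epsilon)|\,|(f,h_P^\eta)|\leq4^nK\alpha\beta\,|Q|=H|Q|/K .
$$
In both cases $|\{|s|>H\}|\leq|Q|/K$. So all the stopping cubes together have measure at most $3|Q|/K=(1-1/\Lambda)|Q|$.

\medskip
\noindent\textit{III. Iteration.} Let $\cS$ consist of $Q_0$, its stopping cubes, their stopping cubes, and so on. Summing a geometric series shows that $\cS$ is $\Lambda$-Carleson. Given $R$, cut the sum over $R\subsetneq P\subset Q_0$ at the cubes of $\cS$ that contain $R$, and apply \eqref{E:2H} to each piece.
\end{proof}

\end{document}
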